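\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{The nice property and the Schur positivity of large powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Stanley proved that every Schur positive graph is nice. Li, Qiu, Yang and Zhang showed that the converse fails even for products of two chains. We prove that the converse holds for large powers: if a nice graph has a greatest stable partition type, then every sufficiently large power of its chromatic symmetric function is Schur positive. Among graphs with a greatest type, we determine exactly those with a Schur positive power. In particular, the ordinal sum of sufficiently many copies of any boolean algebra, or of any product of chains, is a Schur positive distributive lattice. These results follow from a general theorem on the powers of a symmetric function in infinitely many variables.

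\noindent\textbf{AMS Classification 2020:} 05E05, 05A16, 06A07

\section{Introduction}

This paper compares two properties of a graph: the Schur positivity of its chromatic symmetric function, and the existence of colorings with prescribed class sizes. We show that for a large class of graphs the difference between them disappears when one takes many disjoint copies.

We begin with some background. The \emph{chromatic symmetric function} \cite{Sta95} of a graph $G$ is $X_G=\sum_c\prod_v x_{c(v)}$, summed over the proper colorings $c$ of $G$. A \emph{type} of $G$ is the partition formed by the class sizes of a proper coloring. The graph is \emph{nice} if its set of types is closed downward in the dominance order $\unlhd$, and it is \emph{Schur positive} if $X_G$ is. These terms apply to a poset $P$ through its incomparability graph $\inc(P)$, whose color classes are the chains of $P$.

Griggs \cite{Griggs} conjectured that the boolean algebra $B_n$ is nice. Stanley proposed to approach this through the following result.

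\begin{proposition}[{\cite[Proposition 1.5]{Sta98}}]\label{prop:stanley}
Every Schur positive graph is nice.
\end{proposition}

He conjectured that $B_n$ is Schur positive, and asked the same about all distributive lattices. Li, Qiu, Yang and Zhang \cite{LQYZ} found distributive lattices which are not nice. They also showed that many products of two chains are not Schur positive, although all such products are nice by a theorem of Lonc and Elzobi \cite{LE}. The same gap has since appeared for claw-free graphs, which are nice \cite{Sta98} but need not be Schur positive, as shown by Matherne and Morales \cite{MM} and by Prajapati \cite{Pra}.

Let $NG$ be the disjoint union of $N$ copies of $G$, so that $X_{NG}=X_G^N$. A type of $G$ is \emph{greatest} if it dominates every other type. For instance, the type of a symmetric chain decomposition of a poset is greatest. Write $\be_i$ for the $i$-th unit vector. Our first result is a converse to Proposition \ref{prop:stanley}.

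\begin{theorem}\label{thm:graphs}
Let $G$ be a graph with greatest type $\la$. The following are equivalent.
\begin{enumerate}[(i)]
\item $NG$ is Schur positive for all sufficiently large $N$.
\item $NG$ is nice for some $N\ge1$.
\item $\la-\be_i+\be_{i+1}$ is a type of $G$ whenever $\la_i\ge\la_{i+1}+2$.
\end{enumerate}
\end{theorem}

Disjoint unions of incomparability graphs correspond to ordinal sums of posets, and an ordinal sum of distributive lattices is a distributive lattice. Condition (iii) can be checked without knowing Griggs' conjecture, and this gives the following form of Stanley's conjecture.

\begin{theorem}\label{thm:chains}
Let $L$ be a boolean algebra, or more generally any finite product of chains. Then the ordinal sum of $N$ copies of $L$ is Schur positive for all sufficiently large $N$.
\end{theorem}

Both theorems come from a statement about symmetric functions. Let $\la\vdash d$. We call a real homogeneous symmetric function $f$ of degree $d$ \emph{$\la$-full} if, for all partitions $\mu,\pi$ with $|\mu|+|\pi|=d$, the Hall product $\ip{f,h_\mu e_\pi}$ is positive when $(\mu,1^{|\pi|})\unlhd\la$ and is zero otherwise. These numbers are the monomial coefficients of the supersymmetric extension of $f$. Only their signs are prescribed.

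\begin{theorem}\label{thm:main}
Let $f$ be $\la$-full. For all sufficiently large $N$, the coefficient of $s_\nu$ in $f^N$ is positive if $\nu\unlhd N\la$ and is zero otherwise.
\end{theorem}

For example, if all the numbers $\ip{f,h_\mu e_\pi}$ are positive, then all large powers of $f$ are Schur positive. Our proof gives no explicit bound on $N$. It does not decide the conjectures of Griggs and Stanley for a single copy of $B_n$.

The closest earlier results concern a fixed number of variables. De Angelis \cite{DeA}, Tan and To \cite{TT}, and Michelen and Sahasrabudhe \cite{MS} characterized classes of polynomials whose large powers have positive or nonnegative coefficients. Catlin and D'Angelo \cite{CD} proved a Hermitian theorem of the same kind. Handelman \cite{Han} and Fritz \cite{Fri} studied related asymptotic orders on the characters of a fixed compact group. In Theorem \ref{thm:main} the partition $\nu$ may have $dN$ rows, so no fixed number of variables suffices.

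We describe $\nu$ by its limiting row and column lengths, as in the work of Vershik and Kerov \cite{VK}. Long rows and columns are handled by the saddle point method. Short ones are handled by a genus expansion, based on the character formula of F\'eray and \'Sniady \cite{FS} and controlled by Dobrushin's induction \cite{Dob}. Novak \cite{Nov} used truncated genus expansions in a similar spirit for unitary integrals.

The paper is organized as follows. Section \ref{sec:prelim} collects the tools. Section \ref{sec:short} treats diagrams with short rows and columns. Section \ref{sec:face} treats partitions lying inside a face of the dominance polytope, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:graphs} proves Theorems \ref{thm:graphs} and \ref{thm:chains}, and Section \ref{sec:open} lists some problems.

\section{Preliminaries}\label{sec:prelim}

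We follow Macdonald \cite{Mac} for symmetric functions. Let $\cS_q$ be the space of complex symmetric functions of degree at most $q$, with any fixed norm. The letters $c$ and $C$ denote positive constants independent of $N$.

\subsection{Alphabets}

An \emph{alphabet} consists of \emph{row letters}, \emph{column letters}, and possibly a \emph{neutral letter} $0$. Give each letter $i$ a variable $z_i$, and define $H(z)$ for a symmetric function $H$ by
\[
p_1\mapsto\sum_i z_i,\qquad p_r\mapsto\sum_{i\text{ row}}z_i^r-\sum_{i\text{ column}}(-z_i)^r\quad(r\ge2).
\]
The coefficient of $z^a$ in $H(z)$ is $\ip{H,\prod_{\rm row}h_{a_i}\prod_{\rm column}e_{a_i}\cdot p_1^{a_0}/a_0!}$. Adding $p_r(Y)$ to the image of each $p_r$ defines $H(z+Y)$. For a number $u$, we write $H(u)$ for the value on the neutral letter alone.

Put $\Lambda_j=\la_1+\cdots+\la_j$. Then $f$ is $\la$-full if and only if, on each finite alphabet, $f(z)$ has nonnegative coefficients and its support is the set of lattice points of
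\[
P_\la=\Big\{a\ge0:\ \sum_i a_i=d,\quad a(S):=\sum_{i\in S}a_i\le\Lambda_{|S|}\text{ for each set $S$ of row letters}\Big\}.
\]
This is the base polytope of an integral polymatroid. Hence its vertices are integral, its edges are parallel to roots $\be_i-\be_j$, and each lattice point of $mP_\la$ is a sum of $m$ lattice points of $P_\la$; see \cite{Sch}. In particular $f^m$ is $m\la$-full. Note also that a lattice point stays in $P_\la$ when one unit is moved to an unused letter or to the neutral letter.

\subsection{Peeling rows and columns}

A \emph{line} is a row or a column. Take non-neutral letters $1,\ldots,K$ and a partition $\ka\vdash n$. For $i=1,\ldots,K$ in turn, remove the first row or the first column of what remains of $\ka$, according to the kind of $i$. Let $a_i$ be the length of this line, and let $\tau$ be the final remainder. Expanding the Jacobi--Trudi determinant or its dual along the first row, $K$ times, gives
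\begin{equation}\label{eq:peel}
\ip{H,s_\ka}=[z^a]\Big\langle H(z+Y)\prod_{i<j}w_{ij}\prod_i\Omega_i,\ s_\tau(Y)\Big\rangle .
\end{equation}
Here $w_{ij}=1-z_j/z_i$ if $i$ and $j$ are of the same kind, and $w_{ij}=\sum_{r\ge0}(-z_j/z_i)^r$ otherwise. For a row letter $\Omega_i=\sum_r(-z_i)^{-r}e_r(Y)$, and for a column letter $e_r$ is replaced by $h_r$.

We also have
\begin{equation}\label{eq:dim}
\dim\ka=e^{O(K\sqrt n\log n)}\frac{n!}{a_1!\cdots a_K!\,|\tau|!}\dim\tau .
\end{equation}
Indeed, for one row the hook length formula gives the correction factor $\prod_i(1-\tau_i/(a+i))$. Its factors with $i\le2\sqrt n$ are at least $1/n$, and the others have product $e^{-O(\sqrt n)}$.

\subsection{Characters}

A \emph{diagram} $D$ is either a partition or a \emph{split diagram}, that is, a union of rows and columns of which no two meet a common line. In the second case $s_D$ is the corresponding product of $h$'s and $e$'s. Let $m=|D|$. Put
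\[
\dim D=\ip{p_1^m,s_D},\qquad \ip{H}_D=\frac{\ip{H,s_D}}{\dim D},\qquad \chi_D(\rho)=\ip{p_\rho p_1^{m-|\rho|}}_D,
\]
with $\chi_D(\rho)=0$ if $|\rho|>m$. From now on $\rho$ has no part equal to $1$. Writing $H=\sum_\rho H_\rho(p_1)p_\rho$, we have
\begin{equation}\label{eq:S}
\ip{H}_D=[u^m]S(u),\qquad S(u)=\sum_\rho\chi_D(\rho)u^{|\rho|}H_\rho(u).
\end{equation}

Let $\sigma$ be a permutation of cycle type $\rho\vdash k$, where $k\le m$. Stanley's character formula, in the form of \cite[Theorem 2]{FS}, states that
\begin{equation}\label{eq:FS}
\frac{m!}{(m-k)!}\,\chi_D(\rho)=\sum_{\sigma_1\sigma_2=\sigma}\operatorname{sgn}(\sigma_1)N_D(\sigma_1,\sigma_2).
\end{equation}
Here $N_D$ counts the assignments of columns to the cycles of $\sigma_1$ and rows to the cycles of $\sigma_2$ such that any two intersecting cycles determine a cell of $D$. The formula also holds for split diagrams. For a single line of length $a$ both sides are the same signed falling factorial $\pm a(a-1)\cdots(a-k+1)$, for every $k$. For a union, both sides are obtained by distributing the cycles of $\sigma$ among the lines.

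\begin{lemma}\label{lem:soft}
Suppose that $|D|=O(N)$ and that all lines of $D$ have length $o(N)$. Let $H=F_1\cdots F_N$, with all $F_i$ in a bounded subset of $\cS_q$. Then for fixed $R$, uniformly for bounded $u$,
\[
\sum_\rho|\chi_D(\rho)|R^{|\rho|}|H_\rho(u)|\le e^{o(N)}\prod_i\big(|F_i(u)|+o(1)\big).
\]
\end{lemma}

\begin{proof}
It suffices to show that $|\chi_D(\rho)|\le e^{o(N)}\delta^{|\rho|}$ for each fixed $\delta>0$ and all $\rho$ with parts at most $q$. Since $|\chi_D|\le1$, we may assume that $k=|\rho|\ge\ep N$ for a fixed $\ep>0$. Let $L$ be the longest line length.

For a split diagram, counting the placements of each cycle inside one line gives $|\chi_D(\rho)|\le(e\sqrt{L/m})^k$. For a partition, choose a part $r$ of $\rho$ whose multiplicity $j$ satisfies $n:=rj\ge k/q$. Restriction to $S_n\times S_{m-n}$ bounds $|\chi_D(\rho)|$ by the maximum of $|\chi_\mu(r^j)|$ over $\mu\vdash n$ with $\mu\subseteq D$. The theorem of Fomin and Lulov \cite{FL} states that
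\[
|\chi_\mu(r^j)|\le j!\,r^j\,n!^{-1/r}(\dim\mu)^{1/r-1},
\]
which is $O(\sqrt n)(\dim\mu)^{-1/2}$. Finally $\dim\mu\ge(n/2eL)^n$ by the hook length formula.
\end{proof}

\subsection{The saddle point method}

We use the following standard form.

\begin{lemma}\label{lem:saddle}
Let holomorphic functions $\phi_n$ converge uniformly to $\phi$ near $0\in\mathbb C^r$. Suppose that $\nabla\phi(0)=0$ and that the Hessian at $0$ is real and negative definite. Let $g$ be holomorphic with $g(0)>0$, and let $m_n\to\infty$. Then $\phi_n$ has a unique critical point $z_n$ near $0$, and for small fixed $\delta$ there is $c>0$ with
\[
\int_{x\in\mathbb R^r,\ |x|\le\delta}g(x)e^{m_n\phi_n(x)}dx=(c+o(1))\,m_n^{-r/2}e^{m_n\phi_n(z_n)}.
\]
If an antiholomorphic involution fixing $0$ carries $\phi_n$ to $\overline{\phi_n}$, then $\phi_n(z_n)$ is real.
\end{lemma}

\begin{proof}
The inverse function theorem gives $z_n\to0$. Translating the contour by $z_n$ makes an exponentially small error, and rescaling by $\sqrt{m_n}$ gives a Gaussian integral. The last statement follows from the uniqueness of $z_n$.
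\end{proof}

\section{Diagrams with short rows and columns}\label{sec:short}

Fix a real $F\in\cS_q$ such that the polynomial $F(u)$ has nonnegative coefficients. Fix $u_0\ge0$ with $F(u_0)>0$ and $F'(u_0)>0$, and put $c_0=F'(u_0)/F(u_0)$ and $\gamma=c_0u_0$. Fix a finite set $\cQ$ of real elements of $\cS_q$ which are positive at $u_0$.

Let $H=F_1\cdots F_N$ with $F_i\in\cS_q$, and let $D$ be a diagram with $m$ cells. We call $(H,D)$ \emph{$\eta$-close} if the following hold.
\begin{itemize}
\item $N>1/\eta$, $|m/N-\gamma|<\eta$, and all lines of $D$ have length at most $\eta N$.
\item Each $F_i$ is within $\eta$ of $F$, except for at most $\eta N$ factors, which are within $\eta$ of $\cQ$.
\item Either $F(u)$ has two consecutive nonzero coefficients, or all $F_i$ are homogeneous and $\deg H=m$.
\end{itemize}
The \emph{limits} of a sequence of diagrams are the limits of its size, its $i$-th longest row and its $i$-th longest column, each divided by $N$.

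\begin{proposition}\label{prop:short}
There is $\eta>0$ with the following properties.
\begin{enumerate}[(a)]
\item If $(H,D)$ is $\eta$-close, then $\ip H_D\ne0$. If moreover all $F_i$ are real, then $\ip H_D>0$.
\item Let $(H,D)$ and $(H',D')$ be sequences of $\eta$-close pairs with $N\to\infty$. Suppose that all but $o(N)$ factors of $H$ and $H'$ equal a fixed $F_*$, and that $D$ and $D'$ have the same limits. Then $|\ip H_D|=e^{o(N)}|\ip{H'}_{D'}|$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first study a sequence of $\eta$-close pairs with $\eta\to0$. If $m$ is bounded, then $u_0=0$ and $\ip H_D\sim H(0)(Nc_0)^m/m!$. So assume that $m\to\infty$, and put $r=m/(Nc_0)$, which tends to $u_0$. We evaluate \eqref{eq:S} by integrating over $u=rw$ with $|w|=1$. In the homogeneous case we simply take $w=1$. An error in $S$ is called negligible if it is at most $e^{-cm}|H(r)|$.

\emph{Step 1: truncation.} Uniformly for $|u|=r$,
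\[
\sum_\rho|\chi_D(\rho)|(2r)^{|\rho|}|H_\rho(u)|\le e^{o(m)}\prod_i\big(|F_i(u)|+o(r)\big).
\]
For $\gamma>0$ this is Lemma \ref{lem:soft}. For $\gamma=0$ it follows from $|\chi_D|\le1$ and $r^2=o(r)$. Thus, for fixed $\theta'>0$, the terms with $|\rho|>\theta'm$ are negligible. The arcs away from $w=1$ are negligible as well. Near $w=1$, the function $m^{-1}\log(H(rw)/H(r))$ converges to
\[
\psi(w)=\gamma^{-1}\log\frac{F(u_0w)}{F(u_0)}\quad(\gamma>0),\qquad \psi(w)=w-1\quad(\gamma=0).
\]

\emph{Step 2: expansion in maps.} For $w$ in a small complex neighborhood of $1$, put $p_1=u$ and write $F_i/F_i(u)=1+\sum_{\rho\ne\emptyset} b_{i\rho}p_\rho$. Then $|b_{i\rho}|\le C_1^{|\rho|}$ for a constant $C_1$. Fix a permutation $\sigma_{i\rho}$ of type $\rho$ on a subset of $\{i\}\times[q]$.

A \emph{map} $M$ with $k$ edges is a pair $(\sigma_1,\sigma_2)$ acting transitively on a $k$-subset of $[N]\times[q]$, such that each cycle of $\sigma_1\sigma_2$ has length at least $2$ and lies in one set $\{i\}\times[q]$. Give it the weight $\mathrm{wt}(M)=\operatorname{sgn}(\sigma_1)N_D(M)x^k$. We allow only maps with $k\le\theta N$, for a small constant $\theta$.

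Consider the sets of disjoint maps whose total product is a disjoint union of permutations $\sigma_{i\rho}$, with at most one for each $i$. Let $Z(x)=\sum_kZ_kx^k$ be the sum of $\prod\mathrm{wt}(M)\prod b_{i\rho}$ over these sets. Choose $\theta'\le1/2$ with $\theta'm\le\theta N$. By \eqref{eq:FS} and Step 1, up to a negligible error,
\begin{equation}\label{eq:gamma}
S(u)=H(u)\sum_{k\le\theta'm}Z_ku^k\frac{(m-k)!}{m!}
=H(u)\int_0^\infty\frac{e^{-t}t^m}{m!}\sum_{k\le\theta'm}Z_k\Big(\frac ut\Big)^kdt .
\end{equation}

\emph{Step 3: $Z$ has no zeros for $|x|\le8r/m$.} Define
\[
\|\mathrm{wt}\|=\max_i\sum_{M\text{ meeting }\{i\}\times[q]}|\mathrm{wt}(M)|(2eC_1)^{k(M)} .
\]
There are at most $25^k(2k)^{2g}$ unlabeled rooted maps with $k$ edges and genus $g$. To see this, choose a spanning tree and an edge-disjoint spanning tree of the dual. Along a tour of the first tree, mark each half-edge as opening or closing an edge of one of the trees, or as belonging to one of the $2g$ other edges. These marks and the pairing of the last $4g$ half-edges determine the map.

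A map with $\ell$ faces has $V=k+2-\ell-2g$ vertices, and $\ell\le k/2$. It has at most $N^{\ell-1}q^k$ labelings with the root in $\{i\}\times[q]$. Also $N_D(M)\le m(\eta N)^{V-2}$ and $|x|\le C/N$. Summing over $\ell$ and $g$ gives
\begin{equation}\label{eq:norm}
\|\mathrm{wt}\|\le\frac mN\sum_{2\le k\le\theta N}C^k\max(\eta,k/N)^{k/2}=o(m/N),
\end{equation}
by dominated convergence, provided that $C\sqrt\theta<1$.

Call a set of maps \emph{connected} if it is connected through shared indices $i$. By induction on the depth of a spanning tree, when $\|\mathrm{wt}\|\le1$ the sum of $\prod|\mathrm{wt}(M)|(2C_1)^{k(M)}$ over the connected sets meeting $i$ is at most $e^{\|\mathrm{wt}\|}-1$.

Let $Z_I$ be the part of $Z$ using only indices in $I$, and suppose that $\|\mathrm{wt}\|\le1/2$. Separate the connected set meeting $i$, and use induction on $|I|$ to bound the effect of deleting each further index by a factor $2$. This gives
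\begin{equation}\label{eq:dob}
|Z_I/Z_{I\setminus i}-1|\le\tfrac12\big(e^{\|\mathrm{wt}\|}-1\big)\le\tfrac12 .
\end{equation}
Hence $Z\ne0$ and $\log Z=O(N\|\mathrm{wt}\|)=o(m)$.

\emph{Step 4: the integral.} Cauchy's inequality gives $|Z_k|r^k\le e^{o(m)}(m/8)^k$. The range $t<m/2$ of the integral in \eqref{eq:gamma} is therefore at most $e^{o(m)}e^{-m/2}(m/2)^m/m!$, and its contribution is negligible. For $t\ge m/2$ we may replace the truncated sum by $Z(u/t)$. Put $t=ms$. Only a neighborhood of $(w,s)=(1,1)$ contributes, and there the phase is
\[
\phi(w,s)=\frac1m\log\frac{H(rw)\,Z(rw/ms)}{H(r)}-\log w+\log s-s+1 .
\]
It converges to $\psi(w)-\log w+\log s-s+1$. Lemma \ref{lem:saddle} applies in the coordinates $(\arg w,s-1)$, and gives
\begin{equation}\label{eq:asym}
\ip H_D=A\,H(r)\,r^{-m}e^{m\phi(z)},\qquad \arg A\to0,\quad \log|A|=O(\log m),
\end{equation}
where $z$ is the critical point. For real factors, $H(r)>0$ and $\phi(z)$ is real.

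The sequence was arbitrary. So for some fixed $\eta$, part (a) holds, and \eqref{eq:asym} holds with a uniform bound on $\log|A|/\log m$ for all $\eta$-close pairs with $m$ large. We take $\eta<\gamma$ if $\gamma>0$.

\emph{Step 5: proof of (b).} If $m/N\to0$, both sides are $e^{o(N)}|F_*(0)|^N$. Otherwise, by \eqref{eq:asym}, it suffices to show that the two functions $\log Z$ differ by $o(N)$.

Changing $o(N)$ factors has this effect by \eqref{eq:dob}. The function $N^{-1}\log Z$ is holomorphic and bounded in $u$ and in the weights, on the ball $\|\mathrm{wt}\|\le1/2$. So it is Lipschitz on smaller domains.

For a fixed unlabeled map, the limit of $N_D(M)/N^{V-1}$ depends only on the limits of $D$. Indeed, if the underlying simple graph is a star, then $N_D(M)$ is a power sum of the row lengths or of the column lengths. Otherwise that graph has two disjoint edges, and $N_D(M)=O(N^{V-2})$. By the domination in \eqref{eq:norm}, the difference of the two weight systems tends to $0$ in norm.
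\end{proof}

\section{Schur coefficients inside a face}\label{sec:face}

In this section $f$ is $\la$-full, and every part of $\la$ is at least $\ell(\la)$. We consider a sequence of partitions $\nu\unlhd N\la$, with $N\to\infty$, such that all the limits $\alpha_i=\lim\nu_i/N$ and $\beta_j=\lim\nu'_j/N$ exist.

\subsection{Blocks and the saddle point}

Call $j\le\ell(\la)$ \emph{tight} if $\alpha_1+\cdots+\alpha_j=\Lambda_j$. If $j\ge 1$ is tight and $\alpha_j=\alpha_{j+1}$, then $\la_j\le\alpha_j=\alpha_{j+1}\le\la_{j+1}$. So these four numbers agree, and $j\pm1$ are tight.

Let $j_1<\cdots<j_s$ be the positive tight indices with $\alpha_j>\alpha_{j+1}$, and put $j_0=0$. They divide the variables into finite \emph{blocks} $X_1,\ldots,X_s$ and an infinite block $X_{s+1}$, which from now on we also call $Z$. They divide $\la$ and $\nu$ into corresponding pieces $\la^{(b)}$ and $\nu^{(b)}$.

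A finite block is \emph{frozen} if $\alpha_i=\la_i$ is constant on it. The block $Z$ is frozen if $j_s=\ell(\la)$. The other blocks are \emph{free}. By the observation above, no tight index lies strictly inside a free block.

Take the part of $f(X_1+\cdots+X_s+Z)$ having degree $|\la^{(b)}|$ in every block $X_b$. It is a monomial in the frozen blocks times a function $F$ of the free blocks. The support of $F$ is the set of lattice points in the product of the polytopes $P_{\la^{(b)}}$ of the free blocks.

We give the free blocks a row letter of weight $\alpha_i$ for each of their rows with $\alpha_i>0$. If $Z$ is free, we also give it a column letter of weight $\beta_j$ for each $\beta_j>0$, and a neutral letter of weight $d-\sum\alpha_i-\sum\beta_j$. Write $\om_i$ for the weight of a letter $i$.

\begin{lemma}\label{lem:tilt}
There is a point $\xi\ge0$, with sum $1$ on each free block, such that $F(\xi)>0$ and $\xi_i\partial_iF(\xi)=\om_iF(\xi)$ for all letters $i$. Letters of the same block and kind are ordered in the same way by $\xi$ and by $\om$. On $Z$, the numbers $c_i=\partial_iF(\xi)/F(\xi)$ lie between two positive constants, and $c_i=c_0+O(\xi_i)$.
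\end{lemma}

\begin{proof}
Keep $K$ of the non-neutral letters of $Z$, or all of them if there are fewer. Add the weights of the others to the neutral letter, and omit that letter if its weight is zero. Call the resulting vector $\om^K$. Free blocks contain no tight index, so $\om^K(S)<\max a(S)$ for each proper nonempty subset $S$ of a block, the maximum being over the support of $F$. Thus $\om^K$ is an interior point of the Newton polytope. Minimizing $\log F(e^y)-\om^K\cdot y$ gives a normalized solution $\xi^K$ for these weights.

At any normalized point we have $\partial_iF\ge cF$ for each letter $i$ of $Z$. A monomial containing $i$ contributes directly to $\partial_iF$, and in any other monomial we may move one unit to $i$. Hence $\xi_i^K\le\om_i^K/c$, and a subsequence of $\xi^K$ converges in $\ell^1$ to a point $\xi$.

Let $S$ be the set of letters of a block with $\xi_i>0$. Suppose that a monomial does not maximize $a(S)$. Then we can move one unit from outside $S$ to a fixed finite subset of $S$, and stay in the support. So the share of such monomials in $F(\xi^K)$ tends to $0$, and $\om(S)=\max a(S)$. Therefore $S$ contains all letters of positive weight. It follows that $F(\xi)>0$, and the equations pass to the limit.

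Pairing monomials by the exchange of two letters proves the statement about order. The estimate for $c_i-c_0$ follows from the definition of $p_r(z)$.
\end{proof}

The main result of this section is as follows.

\begin{proposition}\label{prop:face}
Let $\cQ$ be a finite set of real functions of the free blocks which are positive at $\xi$. Assume that they are symmetric and homogeneous in each block, being Laurent polynomials in the finite blocks and symmetric functions in $Z$. Let $H$ be a product of $N$ factors, of which $o(N)$ lie in $\cQ$ and the rest equal $F$. For each free block, let $\bar\nu^{(b)}$ differ from $\nu^{(b)}$ by $o(N)$ cells and have size $\deg_{X_b}H$. Then the coefficient of $\prod_bs_{\bar\nu^{(b)}}(X_b)$ in $H$ is positive for large $N$.
\end{proposition}

The proof uses only the limits of $\bar\nu$, so we write $\nu$ for $\bar\nu$. If $Z$ is frozen, everything concerning $Z$ and $Y$ below is omitted.

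\subsection{An upper bound}

Number the non-neutral letters of $Z$ as $1,2,\ldots$ in decreasing order of $\xi_i$, with row letters first among equals. A \emph{cluster} is a maximal set of non-neutral letters with the same block, kind and value of $\xi$.

We peel $Z$ to two depths $k\le K$. If there are finitely many non-neutral letters, both depths equal their number, and we put $\xi_{k+1}=0$. Otherwise $k$ is a large constant with $\xi_k>\xi_{k+1}$, and $K$ tends to infinity sufficiently slowly with $N$. Since $\sum\xi_i<\infty$ and $\sum1/(i\log i)=\infty$, we can arrange that $K\xi_K\log(1/\xi_K)\to0$. Let $L$ be the longest line left after peeling $K$ lines from $\nu^{(s+1)}$. In the infinite case $L=O(\xi_KN)$. In both cases
\begin{equation}\label{eq:KL}
L=o(N),\qquad \xi_K^{-KL}=e^{o(N)} .
\end{equation}
Put $u=\xi_0+\sum_{i>K}\xi_i$. If this is zero, let $u>0$ tend to zero slowly instead.

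Let $X$ consist of the letters of the finite free blocks and the letters $1,\ldots,k$. Write $Z=z_1+\cdots+z_k+Y$. A \emph{shape} $\ka$ consists of a weakly decreasing integer vector for each cluster of $X$, and a partition $\ka^Y$. Let $s_\ka$ be the product of the corresponding Schur functions, where negative entries are allowed in the clusters. Let $[H]_\ka$ be the coefficient of $s_\ka$ in $H(X+Y)$. Peeling $k$ lines makes $\nu$ a shape.

For a shape with $\ka^Y\subseteq\nu^Y$, peel the letters $k+1,\ldots,K$ from $\ka^Y$, and let $\ka^\circ$ be the remainder. Let $a(\ka)$ list the cluster entries and the peeled lengths. Define
\[
B(\ka)=\frac{\dim\ka^\circ}{\xi^{a(\ka)}u^{|\ka^\circ|}},
\]
and define $B_Y(\ka)$ in the same way with the letters of $X$ omitted. For a symmetric function $E$, let $\|E\|_\xi$ be the supremum of $|E(z)|$ over $|z_i|=\xi_i$, on the letters $i=0$ and $i>k$.

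\begin{lemma}\label{lem:upper}
Uniformly for $F_1,\ldots,F_N$ in a bounded subset of $\cS_q$ and for $\ka^Y\subseteq\nu^Y$,
\[
|\ip{F_1\cdots F_N,s_{\ka^Y}}|\le e^{o(N)}B_Y(\ka)\prod_i\big(\|F_i\|_\xi+o(1)\big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:peel} to the letters $k+1,\ldots,K$. Expand the factors $w_{ij}$, and expand the action of the $\Omega_i$ by Pieri's rule. There are $e^{o(N)}$ relevant terms, since there are $e^{O(\sqrt N)}$ partitions of size $O(N)$.

Each monomial of $w_{ij}$ has modulus at most $1$ at $\xi$. The factors $\Omega_i$ remove at most $KL$ cells from $\ka^\circ$, leaving a partition $\tau$ with $\dim\tau\le\dim\ka^\circ$. By \eqref{eq:KL}, their monomials are at most $e^{o(N)}$ at $\xi$. Now bound the pairing with $s_\tau$ by \eqref{eq:S} and Lemma \ref{lem:soft}, using Cauchy's inequality with radii $\xi_{k+1},\ldots,\xi_K,u$.
\end{proof}

\subsection{Coefficients of shapes}

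When $k\ge1$ we need an auxiliary function. Write $\la^{(s+1)}=(l_1,\ldots,l_\ell)$, and let $\pi=(l_1-1,\ldots,l_\ell-1,\ell-1)$. This is a partition by our assumption on $\la$. Put
\[
A=e_{\pi'}(Z)\prod_{X_b\text{ finite and free}}m_{\la^{(b)}}(X_b).
\]
The support of $p_1(Z)A$ lies in that of $F$. Also $A(\xi)>0$, because $\xi$ is not supported on $\ell$ row letters of $Z$. For a small fixed $\delta>0$, define
\[
\tilde F=F-\delta p_1(Z)A+\delta vA .
\]
It has nonnegative coefficients, and its support contains that of $F$. We treat the new variable $v$ as one more cluster of $X$, belonging to the last block, with $\xi_v=1$. Then $\tilde F(\xi)=F(\xi)$.

For $\Gamma\in\{F,\tilde F\}$ put $\om_i^\Gamma=\xi_i\partial_i\Gamma(\xi)/\Gamma(\xi)$. Writing $\bar n=\om^{\tilde F}_v>0$, we have $\om_i^{\tilde F}=\om_i-\bar n\xi_i$ on $Z$.

In the next lemma, the elements of $\cQ$ need only be symmetric in each cluster.

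\begin{lemma}\label{lem:levi}
Suppose that $k$ is chosen large enough for $\cQ$. Let $H$ have $N$ factors, of which $o(N)$ lie in $\cQ$ and the rest equal $\Gamma$. Let $\ka$ be a shape with the block degrees of $H$ and with $\ka^Y\subseteq\nu^Y$. Suppose that $a_i(\ka)/N\to\om_i^\Gamma$ for each non-neutral letter $i$. Then $[H]_\ka$ is positive for large $N$, and equals $e^{o(N)}F(\xi)^NB(\ka)$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the product of the unitary groups of the clusters of $X$. Put
\[
J(U)=\ip{H(\xi U+Y),s_{\ka^Y}},
\]
where the letters of each cluster receive the eigenvalues of $\xi U$. Let $\Delta_\ka$ be the highest weight matrix coefficient of the representation of $\mathcal U$ indexed by $\ka$, and let $d_\ka$ be its dimension. Thus $\Delta_\ka$ is a product of powers of leading principal minors. Schur orthogonality gives
\begin{equation}\label{eq:orth}
[H]_\ka\prod_{i\in X}\xi_i^{a_i(\ka)}=d_\ka\int_{\mathcal U}J(U)\Delta_\ka(U^{-1})\,dU .
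\end{equation}

\emph{Nonvanishing near the identity.} Evaluate all non-neutral letters in $\Gamma$ and $\cQ$ at $\xi$, and add the alphabet $Y$. The resulting functions satisfy the assumptions of Section \ref{sec:short} with $u_0=\xi_0$. If $k\ge1$, moving a unit to the neutral letter gives two consecutive nonzero coefficients. If $k=0$, we are in the homogeneous case.

Take $\eta$ from Proposition \ref{prop:short}. For $k$ large and $U$ in a fixed complex neighborhood of the identity $I$, the pair $(H(\xi U+Y),\ka^Y)$ is $\eta$-close. Thus $J(U)\ne0$ there, and $J(I)>0$.

\emph{The value at the identity.} We claim that
\begin{equation}\label{eq:JI}
J(I)=e^{o(N)}F(\xi)^NB_Y(\ka).
\end{equation}
The upper bound is Lemma \ref{lem:upper}. For the lower bound, let $\Gamma_*=\Gamma(\xi|_X+Y)$, and evaluate $\Gamma_*^N$ at $\zeta=(\xi_{k+1},\ldots,\xi_K,u)$. By the law of large numbers, some exponent $a'$ within $N^{2/3}$ of the mean carries a share $e^{-o(N)}$ of the value.

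Let $D'$ be the split diagram with lines of lengths $a'_i$ and with $a_0'$ isolated cells. It has the same limits as $\ka^Y$. Writing $M$ for the multinomial coefficient, we have
\[
\ip{\Gamma_*^N}_{D'}=\frac{[z^{a'}]\Gamma_*^N}{M(a')}\ge\frac{e^{-o(N)}F(\xi)^N}{M(a')\zeta^{a'}} .
\]
Let $a$ list the lengths peeled from $\ka^Y$, together with $|\ka^\circ|$. Both $a_i$ and $a_i'$ are $O(N\zeta_i)$. By Stirling's formula and dominated convergence, $N^{-1}\log(M(a)\zeta^a)$ and $N^{-1}\log(M(a')\zeta^{a'})$ have the same limit. Proposition \ref{prop:short}(b) and \eqref{eq:dim} now give \eqref{eq:JI}.

\emph{The integral.} Let $\mathcal C\subseteq\mathcal U$ consist of the matrices which are scalar on each block. The integrand of \eqref{eq:orth} is invariant under $\mathcal C$. Join two letters when two monomials of $\Gamma$, both positive at $\xi$, differ by the corresponding root. This graph connects the letters of $X$ in each block, because the block polytopes have full dimension. The letter $v$ is connected through $vA$ and $p_1(Z)A$. Hence
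\[
\|\Gamma(\xi U+Y)\|_\xi\le F(\xi)\exp\big(-c\operatorname{dist}(U,\mathcal C)^2\big)\qquad(U\in\mathcal U).
\]
Since $|\Delta_\ka|\le1$ on $\mathcal U$, Lemma \ref{lem:upper} and \eqref{eq:JI} yield
\begin{equation}\label{eq:decay}
|J(U)\Delta_\ka(U^{-1})|\le J(I)\exp\big(-cN\operatorname{dist}(U,\mathcal C)^2+o(N)\big).
\end{equation}

The functions $\phi_N=N^{-1}\log\big(J(U)\Delta_\ka(U^{-1})/J(I)\big)$ are holomorphic near $I$ and vanish at $I$. Their real parts are bounded above by Lemma \ref{lem:upper}. So we may assume that they converge to a function $\phi$. It is a class function, since $\om^\Gamma$ is constant on clusters. We have $\phi_N(U^*)=\overline{\phi_N(U)}$. For positive diagonal $T$ near $I$, Lemma \ref{lem:upper} gives
\[
\phi(T)\le\log\frac{\Gamma(\xi T)}{\Gamma(\xi)}-\sum_{i\in X}\om_i^\Gamma\log T_i .
\]
Equality holds at $I$, where the right side has zero gradient. Thus $\nabla\phi(I)=0$. The Hessian on $\mathcal U/\mathcal C$ is real by the symmetry $U\mapsto U^*$, and negative definite by \eqref{eq:decay}. Lemma \ref{lem:saddle} shows that the integral in \eqref{eq:orth} is positive and equals $e^{o(N)}J(I)$.
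\end{proof}

\subsection{Joining the long and the short lines}

\begin{proof}[Proof of Proposition \ref{prop:face}]
By \eqref{eq:peel}, the required coefficient is $[HVW]_\nu$. Here $V$ is the product of the factors $w_{ij}$ between different clusters of a finite block. The series $W$ is the product of $\Omega_1,\ldots,\Omega_k$ and the factors $w_{ij}$, with $i<j\le k$, between different clusters of $Z$.

Since $V(\xi)>0$, we add $FV$ to $\cQ$ and absorb $V$ into $H$. If $Z$ is frozen or $k=0$, then $W=1$ and Lemma \ref{lem:levi} finishes the proof. Assume that $k\ge1$.

Replace the factors $F$ of $H$ by $\tilde F$, and write the result as $\sum_nv^nH_n$. Then $H=\sum_np_1(Z)^nH_n$. Let $c^\nu_{\ka\mu}$ be the structure constants of the functions $s_\ka$. We have
\begin{equation}\label{eq:two}
[HW]_\nu=\sum_{n,\ka,\mu}c^\nu_{\ka\mu}[H_n]_\ka[p_1(Z)^nW]_\mu,\qquad
[H]_\nu=\sum_{n,\ka,\mu}c^\nu_{\ka\mu}[H_n]_\ka[p_1(Z)^n]_\mu .
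\end{equation}
By Lemma \ref{lem:levi}, the second sum is $e^{o(N)}\Xi$, where $\Xi=F(\xi)^NB(\nu)$.

Fix a small $\ep'>0$, and then a large constant $K_0\ge k$. Take $K_0=k$ if there are finitely many letters. Call a term \emph{good} if
\begin{itemize}
\item $|n-\bar nN|\le\ep'N$;
\item $|a_i(\ka)-\om_i^{\tilde F}N|\le\ep'N$ for $i\in X$ and for $1\le i\le K_0$;
\item every line of $\mu^Y$ has length at most $(\bar n\xi_{k+1}+\ep')N$.
\end{itemize}
For suitable $\ep'$ and $K_0$, every good term has $[H_n]_\ka>0$ when $N$ is large. Otherwise a diagonal sequence would contradict Lemma \ref{lem:levi} for $\tilde F$. We may also assume that the lines of $\nu^{(s+1)}$ left after peeling $K_0$ lines are shorter than $\ep'N/2$.

In a good term with $c^\nu_{\ka\mu}\ne0$, the entry of $\mu$ at a letter $i\le k$ is within $3\ep'N$ of $\bar n\xi_iN$. Since $\xi_k>\xi_{k+1}$ and $\ep'$ is small, $\mu$ is obtained by peeling a genuine partition of $n$. By \eqref{eq:peel}, $[p_1(Z)^nW]_\mu$ is the dimension of that partition. By \eqref{eq:dim}, it is at least $e^{-o(N)}[p_1(Z)^n]_\mu$.

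It therefore suffices to show that, in each sum of \eqref{eq:two}, the terms which are not good have total absolute value at most $e^{-cN}\Xi$. We treat the first sum; the second is the case $W=1$.

Expand $W=\sum_\sigma W_\sigma s_\sigma$, and take absolute values. By associativity and Pieri's rule, the first sum is majorized by
\begin{equation}\label{eq:major}
\sum_{n,\sigma,\tau}|W_\sigma|\,c^\nu_{\sigma\tau}\sum_{\ka,T}|[H_n]_\ka| .
\end{equation}
Here $T$ runs over the chains of shapes from $\ka$ to $\tau$ which add $n$ cells of $Z$, one at a time. The partition $\mu^Y$ arises by adding $|\sigma^Y|$ cells to the rectification shape of the $Y$-part of $T$. We use three estimates.

First, $\sum_{\sigma,\tau}|W_\sigma|c^\nu_{\sigma\tau}B(\tau)\le e^{o(N)}B(\nu)$, summed over the terms which occur. There are $e^{o(N)}$ such terms, counted with multiplicity, since $\nu^Y/\tau^Y$ consists of $k$ strips. The $X$-monomials of $s_\sigma$ are at most $\xi_k^{-|\sigma^Y|}$ at $\xi$. Each cell removed from a line $i$ with $k<i\le K$ compensates for this by a factor $\xi_i\le\xi_k$. At most $kL$ cells are removed from $\nu^\circ$.

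Second, Lemma \ref{lem:upper} and Cauchy's inequality give $|[H_n]_\ka|\le e^{o(N)}F(\xi)^NB(\ka)$. Fix $\ep>0$ much smaller than $\ep'/K_0$. Suppose that $n$ or some cluster entry of $\ka$ is more than $\ep N$ away from its mean $\om^{\tilde F}N$. Then a small change of the corresponding radius gains a factor $e^{-cN}$.

Third, attach to $T$ the word which records the line $1,\ldots,K$ of each added cell, with $0$ for the remaining cells. Give these letters the weights $\xi_1,\ldots,\xi_K,u$, whose sum is $1+o(1)$. For a given word, the sum of $B(\ka)$ over the pairs $(\ka,T)$ is at most $B(\tau)$ times the weight of the word. This follows from $\sum\dim\ka^\circ\dim(\tau^\circ/\ka^\circ)=\dim\tau^\circ$, where $|\ka^\circ|$ is fixed. Call a word \emph{regular} if, in every prefix of length $j$, each letter $1\le i\le K_0$ occurs $j\xi_i\pm\ep N$ times. By Hoeffding's inequality, the other words have total weight at most $e^{-cN}$.

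Thus, up to $e^{-cN}\Xi$, we may restrict \eqref{eq:major} to regular words, with $n$ and the cluster entries of $\ka$ within $\ep N$ of their means. We check that all these terms are good.

The series $W$ has total degree zero, so comparing degrees in $X$ gives $|\sigma^Y|=O(k\ep N)$. Regularity then gives the condition on $a_i(\ka)$ for $k<i\le K_0$.

The first row of the rectification shape is the length of a longest increasing subsequence of the reading word. Such a subsequence meets each column at most once. So it has at most $K_0+\ep'N/2$ cells outside the rows with letters $k<i\le K_0$. It visits those rows in order, during disjoint intervals of the word. By regularity it has at most $n\xi_{k+1}+2K_0\ep N$ cells in them. The transposed argument bounds the first column. Hence the condition on $\mu^Y$ holds as well.
\end{proof}

\section{Large powers are Schur positive}\label{sec:main}

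It remains to handle the directions transverse to the face. We need one elementary lemma. For $t\in\mathbb N^s$ write $|t|=\sum_b t_b$.

\begin{lemma}\label{lem:series}
Let $\Phi$ and $\Psi$ be real power series in $y_1,\ldots,y_s$, convergent near $0$. Suppose that $\Psi(0)=1$ and $\Phi=1+\delta\sum_by_b+O(|y|^2)$ with $\delta>0$. Then there is $\eta>0$ such that, for large $n$, all coefficients of $\Phi^n\Psi$ of degree at most $\eta n$ are positive.
\end{lemma}

\begin{proof}
Let $g_t$ be the coefficients. Logarithmic differentiation gives $t_bg_t=\sum_rl_rg_{t-\be_b-r}$, where $l_0=n\delta+O(1)$ and $|l_r|\le nC^{|r|}$ for $r\neq0$. We prove by induction on $|t|$ that $t_bg_t\ge\frac12n\delta\,g_{t-\be_b}$ whenever $t_b>0$. The induction hypothesis gives $0\le g_{t-\be_b-r}\le(2\eta/\delta)^{|r|}g_{t-\be_b}$. So the term $r=0$ dominates when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
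The vanishing statement follows from the monomial support of $f^N$. The Schur support of $e_{\la'}^N$ is $\{\nu\unlhd N\la\}$. So the positivity statement says that $f^N-\ep e_{\la'}^N$ is Schur positive for some $\ep>0$. The set of such $N$ is closed under addition. It therefore suffices to treat $f^m$ for the coprime exponents $m=\ell(\la)$ and $m=\ell(\la)+1$. Thus we may assume that all parts of $\la$ are at least $\ell(\la)$.

Suppose that the theorem fails along a sequence $\nu\unlhd N\la$. Pass to a subsequence as in Section \ref{sec:face}. By \eqref{eq:peel}, $\ip{f^N,s_\nu}$ is the coefficient of $\prod_bs_{\nu^{(b)}}(X_b)$ in $f^N\Theta$, where
\[
\Theta=\prod_{b<b'}\sum_{j\ge0}(-1)^je_j(X_b^{-1}X_{b'}).
\]
Call a function \emph{block positive} if it is a nonnegative combination of products of Schur functions of the blocks. Negative entries are allowed in the finite blocks.

Grade the terms of $f$ by their \emph{deficit} $t\in\mathbb N^s$, where $t_b$ is $\Lambda_{j_b}$ minus the degree in $X_1,\ldots,X_b$. Deficits add under products, and $\nu$ has deficit $o(N)$. Divide $f$ by the frozen monomial of its part of deficit zero, and shift $\nu$ accordingly. That part is now $F$. The function
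\[
y_b=p_1(X_b^{-1})\,p_1(X_{b+1})
\]
is block positive and has deficit $\be_b$.

\textbf{Claim I.} Every product of Schur functions of the frozen blocks occurring in the part of $f$ of deficit $t$ also occurs in $y^t$.

Let $X_b$ be a finite frozen block, on which $\la_i=l$. Consider a monomial $a$ of deficit $t$. Apply the inequality of $P_\la$ to the earlier blocks together with the letters of $X_b$ having $a_i>l$. This gives
\[
\sum_{i\in X_b}\max(a_i-l,0)\le t_{b-1},\qquad\sum_{i\in X_b}(a_i-l)=t_{b-1}-t_b,
\]
where $t_0=0$. The highest weights which occur are dominated by such monomials, so they satisfy the same conditions. By Pieri's rule they all occur in $p_1(X_b)^{t_{b-1}}p_1(X_b^{-1})^{t_b}$. If $Z$ is frozen, every Schur function of degree $t_s$ occurs in $p_1(Z)^{t_s}$. This proves the claim. The same argument applies to the frozen part of $\nu$.

\textbf{Claim II.} For each $b$, some monomial of $f$ has deficit $\be_b$ and uses only letters of positive weight in the free blocks.

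Extend $\om$ by $\alpha$ on the frozen blocks. Choose letters $i\in X_b$ and $j\in X_{b+1}$ of positive weight; if $X_{b+1}=Z$ is frozen, take any row letter $j$. If there are infinitely many letters, merge all but finitely many into the neutral letter, keeping $i$ and $j$.

Every tight inequality $a(S)\le\Lambda_{|S|}$ at $\om$ which involves $j$ also involves $i$, since $\alpha_{j_b}>\alpha_{j_b+1}$. So $\om-\ep(\be_i-\be_j)\in P_\la$ for small $\ep$. Hence the face on which all other deficits vanish has an edge leaving $t_b=0$. The next lattice point on that edge has deficit $\be_b$. If letters were merged, spread its neutral exponent over unused letters. This proves the claim.

Now put
\[
\Phi(y)=1+\delta\sum_by_b-C\sum_{2\le|t|\le sd}y^t,\qquad R=f-F\,\Phi(y).
\]
Take $\delta$ small and $C$ large. The frozen part of $y_b$ is a single product of Schur functions. So the two claims show that $R$ is a finite sum of terms $s_\sigma Q$ of nonzero deficit. Here $s_\sigma$ is a product of Schur functions of the frozen blocks, and $Q$ is a function of the free blocks with $Q(\xi)>0$. Let $\cQ$ be the set of these $Q$. We have
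\begin{equation}\label{eq:final}
f^N\Theta=\sum_j\binom Nj F^{N-j}R^j\cdot\Phi(y)^{N-j}\Theta ,
\end{equation}
and only the terms with $j=o(N)$ contribute to $\nu$.

The function $(y_b\cdots y_{b'-1})^j-e_j(X_b^{-1}X_{b'})$ is block positive. Hence, for a large constant $C'$, the series $\Theta$ is the sum of $\Psi(y)=1-\sum_{t\ne0}C'^{|t|}y^t$ and a block positive series. Apply Lemma \ref{lem:series} to $\Phi^{N-j}\Psi$ and to $\Phi^{N-j}$. It shows that the part of $\Phi(y)^{N-j}\Theta$ of any deficit $t=o(N)$ is a positive multiple of $y^t$ plus a block positive function.

By \eqref{eq:final}, $\ip{f^N,s_\nu}$ is therefore a nonnegative combination of coefficients of products $F^{N-j}Q_1\cdots Q_j$, with $Q_i\in\cQ$, at partitions within $o(N)$ cells of the $\nu^{(b)}$. Proposition \ref{prop:face} holds for every sequence of such choices, so all these coefficients are positive for large $N$. The combination is nonempty, by the term $j=0$ and Claim I for $\nu$. Thus $\ip{f^N,s_\nu}>0$, a contradiction.
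\end{proof}

\section{Nice graphs and distributive lattices}\label{sec:graphs}

We now apply Theorem \ref{thm:main} to chromatic symmetric functions.

\begin{lemma}\label{lem:full}
If $G$ is nice and has greatest type $\la$, then $X_G$ is $\la$-full.
\end{lemma}

\begin{proof}
For a graph $G'$ with $n$ vertices, $\ip{X_{G'},h_n}$ is $1$ if $G'$ has no edges and $0$ otherwise. The number $\ip{X_{G'},e_n}$ counts the acyclic orientations of $G'$, so it is positive; see \cite{Sta95}. Also $X_G(X+Y)=\sum_SX_{G[S]}(X)X_{G-S}(Y)$. Hence $\ip{X_G,h_\mu e_\pi}\ge0$, with strict inequality exactly when $G$ has disjoint stable sets of sizes $\mu_1,\mu_2,\ldots$. This says that $(\mu,1^{|\pi|})$ is a type of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Proposition \ref{prop:stanley} shows that (i) implies (ii).

Assume (ii), and let $\la_i\ge\la_{i+1}+2$. Then $N\la-\be_i+\be_{i+1}$ is a sum of $N$ exponent vectors of $X_G$. The $j$-th partial sum of each vector is at most $\Lambda_j$. So one of them is $\la-\be_i+\be_{i+1}$, which proves (iii).

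Assume (iii), and let $d=|\la|$. We show that for all large $m$, every $\mu\unlhd m\la$ is a type of $mG$. If $\mu$ has more than $2d$ parts, its two smallest parts have sum less than $m$, and merging them preserves $\mu\unlhd m\la$. Color classes can be split, so we may assume that $\mu$ has at most $2d$ parts.

Consider the permutohedron $P_\la$ on $2d$ row letters. Each edge exchanges two entries with consecutive distinct values. By (iii), the support of $X_G$ contains each vertex $v$, and also the next lattice point on each edge at $v$.

Write $\mu=\sum_vt_vv$ with $t_v\ge0$ and $\sum t_v=m$. Then $\mu=\sum_v\lfloor t_v\rfloor v+x$, where $x$ is a lattice point of $rP_\la$ and $r$ is a bounded integer. Choose $v$ with $t_v$ largest. The vector $x-rv$ lies in the cone generated by the edge directions at $v$. These directions are roots, which form a unimodular system. So $x-rv$ is a sum of boundedly many of them. For large $m$ we can add each one to a different copy of $v$. This writes $\mu$ as a sum of $m$ exponent vectors of $X_G$.

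By Lemma \ref{lem:full}, $X_G^m$ is $m\la$-full for all large $m$. Apply Theorem \ref{thm:main} to two consecutive values of $m$. Products of Schur positive functions are Schur positive, so (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
The lattice $L$ has a symmetric chain decomposition \cite{BTK}, say of type $\la$. Any $j$ chains contain at most $j$ elements of each rank, and the $j$ longest symmetric chains contain as many elements of each rank as this allows. So $\la$ is the greatest type. We verify condition (iii).

Write $L=L'\times\mathbf n$ with $n\ge2$, where $\mathbf n$ is an $n$-element chain. Assume inductively that the sizes of the symmetric chains of $L'$ form a progression $a_0,a_0+2,\ldots,a_1$. Then $L$ is partitioned into grids $\mathbf a\times\mathbf n$, with $a$ running through this progression.

Such a grid has a symmetric chain of size $c$ exactly when $|c-n|<a<c+n$ and $a+c+n$ is odd. So a positive $c$ of the right parity occurs in $L$ exactly when $|c-n|<a_1$ and $a_0<c+n$. These sizes again form a progression with difference $2$.

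Suppose that the sizes $c-1$ and $c+1$ both occur. Then $|c-n|+1<a_1$ and $a_0<c+n-1$. Since $c,n\ge2$, some $a$ in the progression satisfies $|c-n|+1<a<c+n-1$. The corresponding grid contains symmetric chains of both sizes. Every product of two chains is nice \cite{LE}, so inside this grid we can replace the sizes $c+1,c-1$ by $c,c$. This proves (iii) when $\la_{i+1}>0$. When $\la_{i+1}=0$, split one element off a chain.
\end{proof}

In particular, there are Schur positive distributive lattices of arbitrarily large width, and every finite distributive lattice is a sublattice of a Schur positive one.

Theorem \ref{thm:graphs} also applies to the lattices $B_{3,n}$, $n\ge6$, which are shown in \cite{LQYZ} not to be nice. Their greatest type is $(n+3,n+1,2)$. Moving the top element gives the type $(n+2,n+2,2)$. In the notation of \cite{LQYZ}, the chains
\[
\{a,c,1,\ldots,n,n'\},\qquad\{d,f,2',\ldots,(n-1)'\},\qquad\{b,e,1'\}
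\]
give the type $(n+3,n,3)$. Hence all large ordinal powers of $B_{3,n}$ are Schur positive.

\section{Open problems}\label{sec:open}

Our proof uses compactness several times, and it would be useful to make it effective.

\begin{problem}
Estimate the least $N$ for which the ordinal sum of $N$ copies of $B_n$ is Schur positive.
\end{problem}

Claw-free graphs are nice. So by Theorem \ref{thm:graphs}, every claw-free graph with a greatest type has Schur positive large powers. Without a greatest type, the Newton polytope need not be a permutohedron, and Claim I of Section \ref{sec:main} is no longer available.

\begin{problem}
Does every claw-free graph $G$ have a Schur positive power $X_G^N$? Which distributive lattices have a Schur positive ordinal power?
\end{problem}

\end{document}
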